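\documentclass[a4paper,11pt]{article}

\usepackage[top=3.2cm, bottom=3cm, left=3.45cm, right=3.45cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newcommand{\asctops}{\mathrm{asctops}}
\newcommand{\nub}{\mathrm{nub}}
\newcommand{\lab}{\mathfrak{l}}
\newcommand{\cover}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}

\title{Fishburn trees in pre-order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cerbai and Claesson proved that reading the labels along maximal right
  paths is a bijection from Fishburn trees to Fishburn covers. We give a
  short, self-contained proof. Fishburn trees are defined by a condition on
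  first occurrences in in-order, but these are also the first occurrences
  in pre-order. In pre-order the condition becomes a recursion, and one
  induction gives both existence and uniqueness.
\end{abstract}

\section{Introduction}

The Fishburn numbers $1,1,2,5,15,53,\dots$ have the generating function
$$
  \sum_{n\geq 0}\prod_{i=1}^n\bigl(1-(1-x)^i\bigr),
$$
which was studied by Zagier~\cite{Z}. Bousquet-M\'elou, Claesson, Dukes and
Kitaev~\cite{BMCDK} showed that they count ascent sequences and unlabeled
$(\mathbf{2}+\mathbf{2})$-free posets, and Dukes and Parviainen~\cite{DP}
linked ascent sequences to the triangular matrices now called Fishburn
matrices. Cerbai and Claesson~\cite{CC} later organized these
correspondences around two further structures, \emph{Fishburn trees} and
\emph{Fishburn covers}. Their main theorem~\cite[Theorem~3.9]{CC} says that
every Fishburn cover comes from exactly one Fishburn tree. Their bijections
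from matrices and posets to trees rest on it, and so does their solution of
the flip and sum problems.

The only earlier proof that we know of is the original one. It arranges some
blocks of the cover in a comb-shaped tree and attaches the others in
decreasing order of index, each below the first occurrence of its index in
in-order. The difficulty is that an attached path comes \emph{before} its
point of attachment in in-order, so it may change which occurrences are
first. The proof therefore checks that every step is possible, carries two
invariants through the intermediate trees, and goes through the construction
a second time to obtain uniqueness.

We remove this difficulty by changing the traversal. On the trees in
question, in-order and pre-order select the same first occurrences. In
pre-order a node comes before its left subtree, so whether it is a first
occurrence is settled before anything is attached to it. The tree is then
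the solution of a recursion that has exactly one solution for \emph{any}
list of words, whether or not they come from a cover. The conditions on a
Fishburn tree need only be checked on the finished tree.

The recursion itself is a familiar one. Expanding each symbol only on first
meeting it is depth-first search~\cite{T}, which Gessel and Wang~\cite{GW}
used as a combinatorial correspondence, and the resulting trees are
essentially the partial parse trees of Rytter~\cite{R}. Ingels and
Aza\"\i s~\cite[Appendix~A]{IA} have related Fishburn matrices to the
acyclic digraphs that compress trees. What is new here, as far as we know,
is the observation that a Fishburn tree arises from its cover by such a
search. No result from these papers, or from~\cite{CC}, is assumed.

In Section~\ref{sec_trees} we compare the two traversals and solve the
recursion. In Section~\ref{sec_fishburn} we recall the definitions of Cerbai
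and Claesson and prove their theorem. Section~\ref{sec_final} contains some
remarks on the proof.

\section{Binary trees and pre-order}\label{sec_trees}

Let $[k]=\{1,\dots,k\}$ and let $\eps$ be the empty word. By a \emph{tree}
we mean a finite binary tree in which each node $v$ has a positive integer
label $\lab(v)$. A nonempty tree is written $T=(L,r,R)$, with root $r$, left
subtree $L$ and right subtree $R$. We write $T(v)$ for the subtree rooted at
$v$, and $L(v)$ for the left subtree of $v$. The \emph{in-order} lists the
nodes recursively as $L,r,R$, and the \emph{pre-order} lists them as
$r,L,R$.

The \emph{right path} of $T$ starts at the root and follows right children
for as long as possible. It spells a word $\rho(T)$; thus
$$
  \rho(\emptyset)=\eps\quad\text{and}\quad\rho(L,r,R)=\lab(r)\,\rho(R).
$$
The right paths of $T$ and of its nonempty subtrees $L(v)$ are the
\emph{maximal right paths} of $T$, and they partition the nodes. The
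\emph{diagonal} of $T$ starts at the root and follows left children for as
long as possible. It is an initial segment of the pre-order, and it ends at
the first node in in-order, which is denoted by $v_1$.

We call $T$ \emph{left-strict} if the label decreases weakly from each node
to its right child, and strictly from each node to its left child. Let
$\nub(T)$ be the set of nodes that are the first with their label in
in-order. A node is \emph{new} if it is the first with its label in
pre-order.

\begin{lemma}\label{lem_new}
  If $T$ is left-strict, then $\nub(T)$ is the set of new nodes.
\end{lemma}

\begin{proof}
  The two orders disagree on a pair of nodes only if one of the nodes lies
  in the left subtree of the other, and then their labels differ.
\end{proof}

\begin{definition}
  Let $w,c_1,\dots,c_k$ be possibly empty words over $[k]$, and let
  $c=(c_1,\dots,c_k)$. An \emph{expansion} of $(w,c)$ is a tree $T$ with
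  labels in $[k]$ such that $\rho(T)=w$ and, for each node $v$,
  \begin{equation}\label{eq_expansion}
    \rho\bigl(L(v)\bigr)=
    \begin{cases}
      c_{\lab(v)} & \text{if $v$ is new},\\
      \eps        & \text{otherwise}.
    \end{cases}
  \end{equation}
\end{definition}

\begin{lemma}\label{lem_expansion}
  Every pair $(w,c)$ has exactly one expansion.
\end{lemma}

\begin{proof}
  We use induction on the total length of $w,c_1,\dots,c_k$. If $w=\eps$,
  then the empty tree is the only expansion. Otherwise write $w=ju$, where
  $j$ is a letter. Let $w'=c_ju$, and let $c'$ be $c$ with $c_j$ replaced by
  $\eps$. This lowers the total length by one.

  The root is always new, so an expansion of $(w,c)$ has the form
  $T=(L,r,R)$ with $\lab(r)=j$, $\rho(L)=c_j$ and $\rho(R)=u$. Given any
  tree of this form, obtain $T'$ by deleting $r$ and making $R$ the right
  subtree of the last node on the right path of $L$ (if $L$ is empty, then
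  $T'=R$). This is a bijection onto the trees with $\rho(T')=w'$, since $L$
  and $R$ are recovered by cutting the right path after $|c_j|$ nodes.

  The nodes $v\neq r$ keep their left subtrees and their relative pre-order.
  Hence \eqref{eq_expansion} asks the same of $v$ for $(T,c)$ as for
  $(T',c')$. Indeed, if $\lab(v)\neq j$, then $v$ is new in both trees or in
  neither. If $\lab(v)=j$, then both conditions say that $L(v)$ is empty,
  because $v$ is not new in $T$ and $c'_j=\eps$. So $T$ is an expansion of
  $(w,c)$ if and only if $T'$ is an expansion of $(w',c')$, and by induction
  there is exactly one such $T'$.
\end{proof}

\section{Fishburn trees and Fishburn covers}\label{sec_fishburn}

The definitions in this section are those of~\cite{CC}, where a left-strict
tree with label set $[k]$ is called a regular endotree. The empty tree
corresponds to the empty cover, and from now on we assume that $k\geq 1$.

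\begin{definition}
  A \emph{Fishburn tree} is a left-strict tree $T$ whose set of labels is
  $[k]$, for some $k$, and in which $\nub(T)$ is equal to
  $$
    \asctops(T)=\{v_1\}\cup\{v: L(v)\neq\emptyset\}.
  $$
\end{definition}

\begin{definition}
  A \emph{Fishburn cover} is a list $P=B_1\dots B_k$ of nonempty multisets,
  called \emph{blocks}, such that the elements of $B_i$ lie in $[i]$ and
  every element of $[k]$ occurs in some block. We identify a block with the
  word that lists its elements in weakly decreasing order.
\end{definition}

Let $T$ be a Fishburn tree, and let $t_i$ be the node with label $i$ in
$\nub(T)=\asctops(T)$. Every node on the diagonal is one of the $t_i$, and
every $t_i$ off the diagonal has a left child. The \emph{cover of $T$} is
$\cover(T)=B_1\dots B_k$, where
\begin{equation}\label{eq_cover}
  B_i=
  \begin{cases}
    \rho\bigl(T(t_i)\bigr) & \text{if $t_i$ is on the diagonal},\\
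    \rho\bigl(L(t_i)\bigr) & \text{otherwise}.
  \end{cases}
\end{equation}
A maximal right path starts either on the diagonal or at the left child of
some $t_i$ off the diagonal, so \eqref{eq_cover} reads each of these paths
exactly once. As $T$ is left-strict, it follows that $\cover(T)$ is a
Fishburn cover and that, as in~\cite[Lemma~3.8]{CC},
\begin{equation}\label{eq_diagonal}
  i\in B_i\iff\text{$t_i$ is on the diagonal}.
\end{equation}

\begin{theorem}[Cerbai and Claesson]\label{thm_main}
  Every Fishburn cover $P$ is equal to $\cover(T)$ for exactly one Fishburn
  tree $T$.
\end{theorem}

\begin{proof}
  Let $P=B_1\dots B_k$, and let $d_1<\dots<d_p$ be the indices $i$ such that
  $i\in B_i$. We have $d_1=1$ since $B_1$ is nonempty, and $d_p=k$ since $k$
  occurs in some block. Define
  $$
    w=B_k\quad\text{and}\quad
    c_i=
    \begin{cases}
      \eps        & \text{if $i=1$},\\
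      B_{d_{s-1}} & \text{if $i=d_s$ with $s\geq 2$},\\
      B_i         & \text{otherwise}.
    \end{cases}
  $$
  Then $w,c_2,\dots,c_k$ is a rearrangement of the blocks, and all letters
  of $c_i$ are smaller than $i$. By Lemma~\ref{lem_expansion} it suffices to
  show that $T$ is a Fishburn tree with cover $P$ if and only if $T$ is an
  expansion of $(w,c)$.

  Let $T$ be a Fishburn tree with cover $P$. By Lemma~\ref{lem_new} its new
  nodes are $t_1,\dots,t_k$, and no other node has a left child. By
  \eqref{eq_diagonal} its diagonal is $t_{d_p},\dots,t_{d_1}$; that is,
  \begin{equation}\label{eq_shift}
    T=T(t_{d_p}),\qquad
    L(t_{d_s})=T(t_{d_{s-1}})\ \text{ for $s\geq 2$},\qquad
    L(t_1)=\emptyset.
  \end{equation}
  Substituting this into \eqref{eq_cover} gives $\rho(T)=w$ and
  $\rho(L(t_i))=c_i$ for all $i$. Thus $T$ is an expansion of $(w,c)$.

  Conversely, let $T$ be an expansion of $(w,c)$. It is left-strict, because
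  the blocks are weakly decreasing and the letters of $c_i$ are smaller than
  $i$. Every $j\in[k]$ is a label, by downward induction: $j$ occurs in $w$
  or in some $c_i$ with $i>j$, and $c_i$ is spelled below the new node with
  label $i$. Call that node $t_i$. Then $\nub(T)=\{t_1,\dots,t_k\}$ by
  Lemma~\ref{lem_new}, and the nodes with a left child are $t_2,\dots,t_k$
  by \eqref{eq_expansion}.

  The nodes on the diagonal are new, since they come first in pre-order and
  have distinct labels. As $B_{d_s}$ begins with $d_s$, the diagonal starts
  at $t_{d_p}$, steps from $t_{d_s}$ to $t_{d_{s-1}}$, and stops at $t_1$.
  Hence $v_1=t_1$, so that $\asctops(T)=\nub(T)$ and $T$ is a Fishburn tree.
  Moreover \eqref{eq_shift} holds, and it turns the equations $\rho(T)=w$
  and $\rho(L(t_i))=c_i$ back into \eqref{eq_cover}. Thus $\cover(T)=P$.
\end{proof}

A \emph{Fishburn matrix} is a lower triangular matrix of nonnegative
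integers with no zero row and no zero column. It is just a Fishburn cover
written as a table, with the multiplicity of $j$ in $B_i$ in position
$(i,j)$. We therefore recover the following result of~\cite[Section~5]{CC}.

\begin{corollary}
  The map $\cover$ induces a bijection from Fishburn trees with $n$ nodes
  and largest label $k$ to $k\times k$ Fishburn matrices whose entries sum
  to $n$.
\end{corollary}

\begin{example*}
  The construction in~\cite{CC} is illustrated on the cover with blocks
  $$
    1,\quad 21,\quad 2,\quad 21,\quad 542,\quad 532,\quad 763.
  $$
  Here $(d_1,\dots,d_4)=(1,2,5,7)$, so that
  $$
    w=763\quad\text{and}\quad c=(\eps,\,1,\,2,\,21,\,21,\,532,\,542).
  $$
  To draw the expansion, start with a right path spelling $w$ and visit the
  nodes in pre-order. On first meeting a label $i$, attach a right path
  spelling $c_i$ as the left subtree of the current node. The result is
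  shown in Figure~\ref{fig_tree}. The letter $3$ of $w$ is visited last,
  after the letter $3$ of $c_6$, and so it receives no left child.
\end{example*}

\begin{figure}
  \centering
  \begin{tikzpicture}[xscale=0.62, yscale=0.9, semithick, inner sep=2.3pt]
    \node (1)  at (1,-3)  {\underline{1}};
    \node (2)  at (2,-2)  {\underline{2}};
    \node (3)  at (3,-3)  {1};
    \node (4)  at (4,-1)  {\underline{5}};
    \node (5)  at (5,-3)  {2};
    \node (6)  at (6,-4)  {1};
    \node (7)  at (7,-2)  {\underline{4}};
    \node (8)  at (8,-3)  {2};
    \node (9)  at (9,0)   {\underline{7}};
    \node (10) at (10,-2) {5};
    \node (11) at (11,-4) {2};
    \node (12) at (12,-3) {\underline{3}};
    \node (13) at (13,-4) {2};
    \node (14) at (14,-1) {\underline{6}};
    \node (15) at (15,-2) {3};
    \draw (1) -- (2) -- (4) -- (9) -- (14) -- (15);
    \draw (2) -- (3);
    \draw (4) -- (7) -- (8);
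    \draw (7) -- (5) -- (6);
    \draw (14) -- (10) -- (12) -- (13);
    \draw (12) -- (11);
  \end{tikzpicture}
  \caption{A Fishburn tree obtained as an expansion, with its new nodes
    underlined. The labels read $752114212653223$ in pre-order and
    $121521427523263$ in in-order.}\label{fig_tree}
\end{figure}

\section{Final remarks}\label{sec_final}

The proof separates two matters that are interwoven in the original
construction. Existence and uniqueness come from Lemma~\ref{lem_expansion},
which makes no use of the order on the labels. The axioms of a cover serve
only to set up the pair $(w,c)$ and to recognize its expansion: the bound on
the letters makes it left-strict, the covering condition makes every label
appear, and the nonemptiness of the blocks gives each of $t_2,\dots,t_k$ a
left child.

Two of the steps have classical counterparts. Under the natural
correspondence between binary trees and plane
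forests~\cite[Section~2.3.2]{K}, the map $T\mapsto T'$ of
Lemma~\ref{lem_expansion} deletes the first root of a forest and puts its
children in its place. This is one step of a depth-first search with stack
$w$. The passage from $P$ to $(w,c)$ strings the fixed points of
$i\mapsto\max B_i$ along a path, much as the periodic points of a function
are treated in Joyal's proof of Cayley's formula~\cite{J}.

Finally, the list $c_2,\dots,c_k,w$ is itself a Fishburn cover. It
determines $P$, because $d_p=k$ and $d_{s-1}$ is the first letter of
$c_{d_s}$. We thus obtain a permutation of the Fishburn matrices of each
size, which acts by rearranging rows. Does it have a natural description on
$(\mathbf{2}+\mathbf{2})$-free posets?

\end{document}
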